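# The Cone Length and Category of Maps: Homotopy Colimits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be a collection of spaces closed under wedges and suspension. Arkowitz, Stanley and Strom bounded the $\mathcal A$-cone length $L_{\mathcal A}$ and the $\mathcal A$-category $\mathcal L_{\mathcal A}$ of a map of homotopy pushouts. We extend their theorem to homotopy colimits over an arbitrary small category $I$. (1) We bound both invariants in terms of a cellular resolution, and we bound $\mathcal L_{\mathcal A}$ in terms of any finite-length projective resolution of the constant module $\mathbb Z$. In particular, $\mathcal L_{\mathcal A}(\operatorname{hocolim} f)\le(\operatorname{cd}I+1)\sup_i\mathcal L_{\mathcal A}(f_i)$. (2) We show that the constant $\operatorname{cd}I+1$ is optimal for every countable category and every group, already for the classical category of maps. For diagrams over a finite regular CW complex we find the optimal bound for arbitrary values of the $\mathcal L_{\mathcal A}(f_i)$. (3) We deduce that $L_{\mathcal A}\le2\mathcal L_{\mathcal A}$, which answers a question of Scheerer and Tanré for these collections.

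**AMS Classification numbers.** Primary: 55M30. Secondary: 55P99, 18G20.

**Keywords:** Lusternik–Schnirelmann category, cone length, homotopy colimits, cohomological dimension

## 1 Introduction

In this paper we study how the cone length and category of a map behave under homotopy colimits. Fix a collection $\mathcal A$ of spaces. The $\mathcal A$-cone length $L_{\mathcal A}(f)$ counts the cones on members of $\mathcal A$ that must be attached, one after another, to the domain of $f$ in order to reach its target. The $\mathcal A$-category $\mathcal L_{\mathcal A}(f)$ is the same count up to retracts. These invariants were introduced by Arkowitz, Stanley and Strom [1]. For the collection of all spaces they are the cone length and relative category of [5, 8, 13]. On the map $*\to Y$ they give $\mathrm{cl}_{\mathcal A}(Y)$ and $\mathrm{cat}_{\mathcal A}(Y)$, and on $Y\to *$ they give the killing length $\mathrm{kl}_{\mathcal A}(Y)$ and the kitegory $\mathrm{kit}_{\mathcal A}(Y)$.

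The Homotopy Pushout Mapping Theorem [2, Thm. 3.2] concerns a map $(c,a,b)$ from $C\leftarrow A\to B$ to $C'\leftarrow A'\to B'$. If $\mathcal A$ is closed under finite wedges and suspension, the induced map $d$ of homotopy pushouts satisfies
$$\mathcal L_{\mathcal A}(d)\le \mathcal L_{\mathcal A}(a)+\max(\mathcal L_{\mathcal A}(b),\mathcal L_{\mathcal A}(c)),\tag{1.1}$$
and likewise for $L_{\mathcal A}$. This extends results of Hardie [10] and Marcum [13]. For mapping telescopes, Hardie [10] bounded the category by twice that of the stages, and Roitberg [18] gave a complex of category $2$ whose skeleta have category $1$. These results suggest a general question. Given a small category $I$, what is the best bound for the homotopy colimit $\bar f$ of a map $f$ of $I$-diagrams in terms of the maps $f_i$?

The paper is arranged as follows. Notation is fixed in §2. In §3 we prove the Homotopy Colimit Mapping Theorem. Its first part bounds $L_{\mathcal A}(\bar f)$ and $\mathcal L_{\mathcal A}(\bar f)$ by the heaviest chain of cells in an acyclic cellular resolution. Its second part needs only algebraic information. Suppose the $\mathcal L_{\mathcal A}(f_i)$ are bounded, and $0\to P_d\to\cdots\to P_0\to\mathbb Z\to0$ is a projective resolution over $I$ in which $P_k$ is generated at objects with $\mathcal L_{\mathcal A}(f_i)\le n_k$. Then
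$$\mathcal L_{\mathcal A}(\bar f)\le n_0+\cdots+n_d.\tag{1.2}$$
Inequality (1.1) is an instance with $d=1$. In §4 we give applications, among them
$$\mathcal L_{\mathcal A}(\bar f)\le(\operatorname{cd}I+1)\sup_i\mathcal L_{\mathcal A}(f_i),\tag{1.3}$$
where cd denotes cohomological dimension. When $\operatorname{cd}I\ge2$, the right side even bounds the cone length of $\bar f$. We also prove $L_{\mathcal A}\le2\mathcal L_{\mathcal A}$, which addresses Problem 7.8 of [2], a question going back to Scheerer and Tanré [19]. In §5 we show that (1.3) is attained for every countable category and every group, and that (1.1) and its higher-dimensional analogues are attained for all weights. Section 6 contains an example and the questions that remain open.

Two comments are in order. First, if $I$ has a contractible cellular resolution of dimension $\operatorname{cd}I$, an induction over skeleta leads to a bound of the shape (1.3). No such resolution is assumed here, and according to the recent preprint [16] it need not exist even for a group. Second, several ideas have antecedents. Hanlon, Hicks and Lazarev [9] bound the Rouquier dimension of a homotopy colimit of categories using paths in the indexing diagram. The towers in §5 are modeled on ghost towers [4]. The telescope argument for $L_{\mathcal A}\le 2\mathcal L_{\mathcal A}$ is an unstable form of one used by Neeman [14, §1] in triangulated categories.

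## 2 Preliminaries

We work with compactly generated spaces. Based spaces are well-pointed and have the homotopy type of CW complexes. A *collection* is a class of based spaces that contains $*$ and is closed under homotopy equivalence. We write $\Sigma$ for the collection of suspensions and $\mathcal S$ for that of wedges of spheres. *Closed under wedges* refers to wedges over arbitrary sets, whereas [2] uses finite wedges. We will indicate when finite wedges suffice.

An *$\mathcal A$-step* is a cofibration that is homotopy equivalent, as a map, to the inclusion of a space into the mapping cone of a map from a member of $\mathcal A$. Steps are preserved by cobase change, by composition with homotopy equivalences, and by those wedges under which $\mathcal A$ is closed.

We use the following descriptions from [1], recalled in [2, §2]. The number $L_{\mathcal A}(f)$ is the least $n$ such that $f$ is homotopy equivalent to a composite of $n$ steps. The number $\mathcal L_{\mathcal A}(f)$ is the least $n$ such that $f$ is a homotopy retract of such a composite. Both are subadditive under composition, vanish exactly on homotopy equivalences, and can only decrease when $\mathcal A$ is enlarged. If either is finite, then $f$ is onto on $\pi_0$.

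**Lemma 2.1.** *Let $(Y,X)$ be a CW pair with $\mathcal L_{\mathcal A}(X\subset Y)\le n$, where $n\ge1$. Then $Y$ is a retract of a CW complex $Z$ with a filtration $X=Z_0\subset\cdots\subset Z_n=Z$ by $\mathcal A$-steps. If $L_{\mathcal A}(X\subset Y)\le n$, then $Y\subset Z$ can be taken to be a homotopy equivalence.*

**Proof.** By [2, Lemma 3.1], $Y$ is a retract under $X$ of a space $Y'$ with $L_{\mathcal A}(X\to Y')\le n$. In the second case take $Y'=Y$. A cone decomposition gives $n$ steps $X=Z_0\subset\cdots\subset Z_{n-1}\subset Z'$ and a homotopy equivalence $Z'\to Y'$ under $X$. Hence there are maps $u:Y\to Z'$ and $v:Z'\to Y$ under $X$ with $vu\simeq\mathrm{id}$ rel $X$. Let $Z$ be the mapping cylinder of $u$ rel $X$. The homotopy defines the retraction, and $Z'\subset Z$ is a homotopy equivalence. $\square$

For an unbased pair $(K',K)$ we write $(K',K)\,\square\,(Y,X)$ for the inclusion
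$$K'_+\wedge X\ \cup\ K_+\wedge Y\ \subset\ K'_+\wedge Y.$$

**Lemma 2.2.** *Let $(Y,X)$ be a CW pair.*

1. *If $X\subset Y$ is an $\mathcal A$-step and $\mathcal A$ is closed under suspension, then $(D^k,S^{k-1})\,\square\,(Y,X)$ is an $\mathcal A$-step for all $k\ge0$.*
2. *If $X\subset Y$ is onto on $\pi_0$ and $K$ is an acyclic CW complex with cone $CK$, then $(CK,K)\,\square\,(Y,X)$ is a homotopy equivalence.*

**Proof.** The operation $\square$ preserves cobase changes and equivalences of pairs. For (1) we may therefore take $(Y,X)=(CA,A)$, and the result is $\Sigma^kA\subset C\Sigma^kA$.

For (2) we may assume that the cells of $Y-X$ have dimensions $r\ge1$. Then $CK\times Y$ is obtained from $CK\times X\cup K\times Y$ by attaching the contractible spaces $CK\times D^r$ along the joins $K*S^{r-1}$. These joins are simply connected and acyclic, hence contractible. Now collapse $CK\times *$. $\square$

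Let $I$ be a small category. An *$I$-diagram* is a covariant functor from $I$ to based spaces. An *$I$-space* is a contravariant functor to unbased spaces, and a *module* is a contravariant functor to abelian groups. We put $H^k(I;N)=\operatorname{Ext}^k(\mathbb Z,N)$, where $\mathbb Z$ is the constant module, and $\operatorname{cd}I$ is the projective dimension of $\mathbb Z$.

A *free complex* is an $I$-space $E$ built by attaching cells $D^k\times I(-,i)$ in order of dimension [6]. Such a cell has *type* $i$. We write $c'<c$ if $c'$ is a cell of the smallest subcomplex containing the image of the attaching map of $c$. We call $E$ *acyclic* or *contractible* if every $E(i)$ is. In either case the cellular chains $C_*(E)$ are a free resolution of $\mathbb Z$. The bar construction $E_I(i)=|i\backslash I|$ is a contractible free complex.

For a map $f:X\to Y$ of $I$-diagrams, $\bar f:\bar X\to\bar Y$ denotes the map of based homotopy colimits [3]. After cofibrant replacement, $f$ is an inclusion of diagrams built from free cells. Then each $(Y_i,X_i)$ is a CW pair, and $\bar X$ and $\bar Y$ are the strict colimits. We assume this throughout §3.

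For an $I$-space $E$, let $E\otimes Y$ be the coend of $E(i)_+\wedge Y_i$, and put
$$Y[E]=\bar X\cup_{E\otimes X}(E\otimes Y).$$
This gives a natural factorization $\bar X\to Y[E]\to\bar Y$ of $\bar f$. If $E$ is contractible, the second map is a homotopy equivalence, because $E\otimes-$ computes homotopy colimits. Attaching $K'\times I(-,i)$ to $E$ along $K\times I(-,i)$ changes $Y[E]$ by a cobase change of $(K',K)\,\square\,(Y_i,X_i)$. In particular, a $k$-cell of type $i$ contributes a *block* $D^k_+\wedge Y_i$.

**Lemma 2.3.** *If $E$ is an acyclic free complex and every $f_i$ is onto on $\pi_0$, then $Y[E]\to\bar Y$ is a homotopy equivalence.*

**Proof.** For every $i$, attach $CE(i)\times I(-,i)$ to $E$ along the evaluation map $E(i)\times I(-,i)\to E$. The resulting complex $E'$ is acyclic, and each map $E(i)\to E'(i)$ is null-homotopic. By Lemma 2.2(2), $Y[E]\to Y[E']$ is a homotopy equivalence. Repeating this countably often produces a contractible complex. $\square$

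## 3 The Homotopy Colimit Mapping Theorem

In this section we prove the main theorem. We first establish a lemma on spaces of lifts, which is a variant of G. W. Whitehead's nilpotency theorem [21].

By a *factorization* we mean a space $T$ with maps $\bar X\to T\to\bar Y$ whose composite is $\bar f$, the second being a fibration. Let $M_T(i)$ be the space of maps $Y_i\to T$ that extend $X_i\to\bar X\to T$ and lift $Y_i\to\bar Y$. Then $M_T$ is an $I$-space. Natural maps $E\to M_T$ correspond to maps $Y[E]\to T$ under $\bar X$ and over $\bar Y$.

**Lemma 3.1.** *If $\mathcal L_{\mathcal A}(f_i)\le n$, then every fundamental group of $M_T(i)$ is solvable of derived length at most $n$.*

**Proof.** If $n=0$ the space is weakly contractible. Otherwise choose $Z\supset Y_i$ as in Lemma 2.1 and map it to $\bar Y$ through the retraction. Let $M^s$ be the space of lifts $Z_s\to T$ extending the given map on $X_i$. Then $M^0$ is a point, $M_T(i)$ is a retract of $M^n$, and the restrictions $M^s\to M^{s-1}$ are fibrations.

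Suppose the $s$th step attaches a cone on $A$, and let $F$ be the fiber of $T\to\bar Y$. A non-empty fiber of $M^s\to M^{s-1}$ is equivalent to the space of null-homotopies of a map $A\to F$, and hence to $\Omega\operatorname{Map}_*(A,F)$. Its fundamental groups are abelian, and the result follows by induction on $s$. $\square$

**Theorem 3.2.** *Let $\mathcal A$ be closed under wedges and suspension, and let $f:X\to Y$ be a map of diagrams over a small category $I$.*

1. *Let $E$ be an acyclic free complex, and let $\ell$ assign a non-negative integer to each object of $I$. Put $\ell(c)=\ell(i)$ for a cell $c$ of type $i$, and let*
$$w=\sup_{c_0<\cdots<c_k}\big(\ell(c_0)+\cdots+\ell(c_k)\big).$$
   *(a) If $L_{\mathcal A}(f_i)\le\ell(i)$ for all $i$, then $L_{\mathcal A}(\bar f)\le w$.*

   *(b) If $\mathcal L_{\mathcal A}(f_i)\le\ell(i)$ for all $i$, then $\mathcal L_{\mathcal A}(\bar f)\le w$.*

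2. *Suppose that the numbers $\mathcal L_{\mathcal A}(f_i)$ are bounded. Let $0\to P_d\to\cdots\to P_0\to\mathbb Z\to0$ be a projective resolution in which $P_k$ is generated by its values at objects $i$ with $\mathcal L_{\mathcal A}(f_i)\le n_k$. Then*
$$\mathcal L_{\mathcal A}(\bar f)\le n_0+\cdots+n_d.$$

**Remark 3.3.** The proof of (1) uses only wedges indexed by sets of cells of $E$. The proof of (2) uses only finite wedges when $I$ has finitely many arrows. For $I=(c\leftarrow a\to b)$, take $E$ with two vertices of types $b$ and $c$, joined by an edge of type $a$. Then (1) is [2, Thm. 3.2], with the same hypotheses.

**Proof of 1.** By Lemma 2.3 we may replace $\bar f$ by $\bar X\to Y[E]$. Assume $w<\infty$. If $\ell(i)>0$, Lemma 2.1 provides a retraction $r_i:Z_i\to Y_i$ and a filtration $Z_{i,s}$ of length $\ell(i)$. If $\ell(i)=0$, put $Z_i=Y_i$.

Enlarge each block $D^k_+\wedge Y_i$ of $Y[E]$ to $D^k_+\wedge Z_i$, attaching $S^{k-1}_+\wedge Z_i$ by means of $r_i$. The resulting space $Z$ retracts onto $Y[E]$, and in case (a) it is homotopy equivalent to $Y[E]$ under $\bar X$. So it suffices to show that $L_{\mathcal A}(\bar X\subset Z)\le w$.

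Let $w(c)$ be the largest weight of a chain ending in $c$, and let $w'(c)=w(c)-\ell(c)$. The enlarged block of $c$ is attached to $\bar X$ and to blocks of cells $c'<c$. These cells satisfy $w(c')\le w'(c)$. Let $Q_t\subset Z$ be the union of

- $\bar X$;
- the enlarged blocks of the cells with $w(c)\le t$;
- the partial blocks $D^k_+\wedge Z_{i,\,t-w'(c)}$ of the cells with $w'(c)<t<w(c)$.

Then $Q_w=Z$. To pass from $Q_{t-1}$ to $Q_t$, first add one layer to every block with $w'(c)<t\le w(c)$. All of these attaching maps land in $Q_{t-1}$. This is therefore a cobase change of a wedge of maps
$$(D^k,S^{k-1})\,\square\,(Z_{i,s},Z_{i,s-1}),$$
and it is a single step by Lemma 2.2(1). Next add, in order of dimension, the blocks with $\ell(c)=0$ and $w(c)=t$. This does not change the homotopy type. For the same reason $\bar X\subset Q_0$ is a homotopy equivalence. Thus $\bar X\subset Z$ has cone length at most $w$.

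**Proof of 2.** Let $n$ bound the $\mathcal L_{\mathcal A}(f_i)$. Put $O_k=\{i:\mathcal L_{\mathcal A}(f_i)\le n_k\}$ for $k\le d$, and $O_k=\emptyset$ for $k>d$. Computing cohomology with $P_*$ shows:

$(\dagger)$ *A map of modules that vanishes at every object of $O_k$ induces zero on $H^k(I;-)$.*

Suppose we are given a factorization $T$ and a family of maps $S^{k-1}\to M_T(i)$ with $i\in O_k$. Their adjoints are attaching maps for blocks $D^k_+\wedge Y_i$. Attach these blocks to $T$, map them to $\bar Y$ by projection, and convert the result into a factorization $T'$. We call this a *$k$-move*. The given maps extend over $D^k$ in $M_{T'}(i)$. Enlarging the blocks and adding their layers in parallel, as in (1), shows that $\mathcal L_{\mathcal A}(T\to T')\le n_k$.

Start with a factorization $T_{-1}\simeq\bar X$, and write $E=E_I$. We will obtain $T_k$ from $T_{k-1}$ by a $k$-move, with $T_k=T_d$ for $k>d$. Write $M_k=M_{T_k}$. We will also construct natural maps $g_k:E^{(k)}\to M_k$ for $k\ge1$, such that $g_k$ agrees with $g_{k-1}$ on $E^{(k-2)}$ when $k\ge3$.

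In the limit these give a map $E\to M_d$, that is, a map $Y[E]\to T_d$ under $\bar X$ and over $\bar Y$. Since $Y[E]\to\bar Y$ is a homotopy equivalence, $\bar f$ is then a homotopy retract of $\bar X\to T_d$. This map has $\mathcal A$-category at most $n_0+\cdots+n_d$, so the construction will prove (2).

*Dimensions 0 and 1.* Use a $0$-move to make $M_0(i)$ non-empty for every $i\in O_0$. Since $P_0\to\mathbb Z$ is onto, every object maps to an object of $O_0$. Hence every $M_0(j)$ is non-empty.

Let $I'$ be the full subcategory of objects that admit no arrow to an object of $O_1$. Every arrow starting in $I'$ ends in $I'$, so restriction to $I'$ preserves projectives. As $P_1$ vanishes on $I'$, the constant module over $I'$ is projective. By Laudal's theorem [11], this implies that each connected component of $I'$ has an object $m$ and arrows $\alpha_u:u\to m$, one for each object $u$ of the component, with $\alpha_{u'}\beta=\alpha_u$ for all $\beta:u\to u'$. Pulling back an element of $\pi_0M_0(m)$ along these arrows gives a natural family $x_u\in\pi_0M_0(u)$, $u\in I'$.

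Let $\Pi'\subset\pi_0M_0$ be the subfunctor generated by the $x_u$ and by one element of $\pi_0M_0(j)$ for each $j\notin I'$. Then $\Pi'(u)=\{x_u\}$ for $u\in I'$. Use a $1$-move to join all the elements of $\Pi'(i)$ for each $i\in O_1$, and let $\Pi$ be the image of $\Pi'$ in $\pi_0M_1$. Each $\Pi(j)$ is non-empty, and it is a single point when $j\in I'\cup O_1$.

Lift $P_0\to\mathbb Z$ through the augmentation $\mathbb Z\Pi\to\mathbb Z$. The lift carries the image of $P_1$ into the kernel of the augmentation, and this kernel vanishes on $O_1$. The lift therefore kills the image of $P_1$, and we obtain a natural family $s_j\in\mathbb Z\Pi(j)$ of augmentation $1$.

For $j\in I'\cup O_1$, the element $s_j$ is a single point of $\Pi(j)$. Every other $j$ maps to an object of $O_1$, so the same holds for it by naturality. We have thus chosen a path component of each $M_1(j)$, naturally in $j$. Mapping vertices and edges into these components defines $g_1:E^{(1)}\to M_1$.

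*Dimension 2.* Put $\Gamma=E^{(1)}$. Use a $2$-move to kill the image of $\pi_1\Gamma(i)$ for every $i\in O_2$, and let $g:\Gamma\to M_2$ be the resulting map. Let $H=H_1(\Gamma)\subset C_1(E)$, and let $H'\subset H$ be the submodule generated by the values of $H$ on $O_2$.

By $(\dagger)$, the cocycle $C_2(E)\to H\to H/H'$ is a coboundary. Since $C_1(E)$ is free and $C_2(E)\to H$ is onto, there is a map $\rho:C_1(E)\to H$ with $(1-\rho)H\subset H'$. For each edge $e$ of type $i$, choose a loop $\lambda_e$ in $\Gamma(i)$, based at the initial vertex of $e$, that represents $\rho(e)$. Let $h:\Gamma\to\Gamma$ be the natural map that fixes the vertices and sends $e$ to the path $\lambda_e^{-1}e$. It induces $1-\rho$ on $H$.

Fix an object $j$. Let $G$ be the quotient of $\pi_1\Gamma(j)$ by the normal subgroup generated by the loops coming from $\Gamma(i)$ along arrows $j\to i$ with $i\in O_2$. By naturality $h$ induces an endomorphism of $G$. This endomorphism is zero on the abelianization $(H/H')(j)$, so $h^n$ maps $G$ into its $n$th derived subgroup.

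The homomorphism $g_*$ factors through $G$, and it kills that derived subgroup by Lemma 3.1. Hence $gh^n$ is trivial on every $\pi_1\Gamma(j)$. It therefore extends over the $2$-cells, and the extension is $g_2$.

*Dimensions $k\ge3$.* The spaces $E^{(k-1)}(i)$ are simply connected, so $N=\pi_{k-1}E^{(k-1)}$ is a module. Use a $k$-move to kill the image of $N(i)$ under $g_{k-1}$ for every $i\in O_k$. The groups $N'(i)=\pi_{k-1}M_k(i)$, with base points taken in $E^{(k-1)}(i)$, also form a module.

The obstruction class for extending $g_{k-1}$ into $M_k$ is the image in $H^k(I;N')$ of the class of the attaching maps in $H^k(I;N)$. It vanishes by $(\dagger)$. After the usual alteration on the $(k-1)$-cells, the map extends to $g_k$.

If $I$ is finite, then $\Pi'$ and all skeleta of $E$ are finite, and each move needs only finitely many blocks. $\square$

## 4 Applications of the Homotopy Colimit Mapping Theorem

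### 4.1 Regular Complexes

Let $K$ be a finite regular CW complex. A *diagram over $K$* is a diagram on the category of cells of $K$, which has an arrow $\sigma\to\tau$ whenever $\tau$ is a face of $\sigma$.

**Corollary 4.1.** *Let $\mathcal A$ be closed under finite wedges and suspension, and let $f$ be a map of diagrams over $K$. Then*

1. $L_{\mathcal A}(\bar f)\le\max_{\sigma_0<\cdots<\sigma_k}\sum_jL_{\mathcal A}(f_{\sigma_j})$;
2. $\mathcal L_{\mathcal A}(\bar f)\le\max_{\sigma_0<\cdots<\sigma_k}\sum_j\mathcal L_{\mathcal A}(f_{\sigma_j})$.

**Proof.** Sending each cell to its closure defines a contractible free complex. It has one cell of each type, and its order relation is the face relation. Apply Theorem 3.2(1). $\square$

An interval gives homotopy pushouts, and a simplex gives homotopy colimits of punctured cubes.

### 4.2 Cone Length and Category

**Corollary 4.2.** *If $\mathcal A$ is closed under countable wedges and suspension, then $L_{\mathcal A}(f)\le2\mathcal L_{\mathcal A}(f)$ for every map $f$. In particular, $\mathrm{cl}_{\mathcal A}\le2\,\mathrm{cat}_{\mathcal A}$ and $\mathrm{kl}_{\mathcal A}\le2\,\mathrm{kit}_{\mathcal A}$.*

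**Proof.** Let $f$ be a CW inclusion $X\subset Y$ with $0<n=\mathcal L_{\mathcal A}(f)<\infty$, and choose $Z$ as in Lemma 2.1. The idempotent $Z\to Y\subset Z$ defines a diagram $Z\to Z\to\cdots$ over $\mathbb N$ whose telescope is equivalent to $Y$. The constant diagram $X$ maps into it by maps of cone length at most $n$, and the map of homotopy colimits is equivalent to $f$.

The rays $E(m)=[m,\infty)$ form a countable contractible free complex of dimension $1$. Theorem 3.2(1a) now gives $L_{\mathcal A}(f)\le2n$. $\square$

**Remark 4.3.** For the collection of all spaces the stronger bound $\mathrm{cl}\le\mathrm{cat}+1$ is classical [20]. Problem 7.8 of [2] asks whether other collections admit any bound. It is shown there that $\mathrm{kit}_\Sigma(X)\le1$ implies $\mathrm{kl}_\Sigma(X)\le3$, and Corollary 4.2 lowers this to $2$.

### 4.3 Cohomological Dimension

**Corollary 4.4.** *Let $\mathcal A$ be closed under wedges and suspension, and let $d=\operatorname{cd}I<\infty$. If $\mathcal L_{\mathcal A}(f_i)\le n$ for all $i$, then*

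1. $\mathcal L_{\mathcal A}(\bar f)\le(d+1)n$;
2. $L_{\mathcal A}(\bar f)\le(d+1)n$ *if $d\ge2$, and* $L_{\mathcal A}(\bar f)\le(d+2)n$ *if $d\le1$.*

**Proof.** Part (1) is immediate from Theorem 3.2(2). For $d=0$, part (2) follows from (1) and Corollary 4.2. It remains to show that $L_{\mathcal A}(\bar f)\le(d+1)n$ whenever $d\ge\max(2,\operatorname{cd}I)$. We may assume $n\ge1$.

We first reduce to the case $L_{\mathcal A}(f_i)\le n$. Choose $Z_i\supset Y_i$ as in Lemma 2.1. Form a category $J$ from $I$ by adjoining a new identity to each object, so that the old identities become idempotents. Let $q:J\to I$ be the evident functor. The $Z_i$ form a $J$-diagram in which an old arrow $i\to j$ acts by
$$Z_i\to Y_i\to Y_j\subset Z_j.$$

The functor $q^*I(-,i)$ is a retract of $J(-,i)$. Hence $q^*$ preserves projective resolutions, and $\operatorname{cd}J\le d$. For the same reason $q^*E_I$ is cofibrant, and being contractible it computes homotopy colimits over $J$. The old identities act trivially on it, so
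$$q^*E_I\otimes_JZ=E_I\otimes_IY\qquad\text{and}\qquad q^*E_I\otimes_Jq^*X=E_I\otimes_IX.$$
Thus $q^*X\to Z$ has the same homotopy colimit as $f$, and its components have cone length at most $n$.

By Theorem 3.2(1a) it now suffices to find an acyclic free complex of dimension at most $d$ over $J$. We use the construction of Eilenberg and Ganea [7]. The skeleton $E_J^{(d-1)}$ is objectwise $(d-2)$-connected, and $H=H_{d-1}(E_J^{(d-1)})$ is projective. Choose a free module $F$ such that $H\oplus F$ is free. Attach $(d-1)$-cells by constant maps, one for each basis element of $F$. Since $d\ge2$, the Hurewicz map onto $H\oplus F$ is surjective. Attaching $d$-cells along spheres that represent a basis gives an acyclic complex. $\square$

## 5 Sharpness

All our examples come from one construction. Let $\pi$ be a discrete group. A *$\pi$-diagram* is a functor from $I$ to based $\pi$-CW complexes on which $\pi$ acts freely away from the base point. For such a complex $W$ and a $\pi$-module $N$, put $\widetilde H^*_\pi(W;N)=H^*(E\pi\times_\pi W,B\pi;N)$.

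**Lemma 5.1.** *Let $\mathcal A$ be closed under finite wedges and suspension. Let $W^0\to\cdots\to W^m$ be maps of $\pi$-diagrams such that*

*(a) each $W^j(i)$ is equivariantly homotopy equivalent to $\pi_+\wedge\Sigma A$ for some $A\in\mathcal A$;*

*(b) each $W^j(i)\to W^{j+1}(i)$ is equivariantly null-homotopic;*

*(c) $\bar W^0\to\bar W^m$ is non-zero on $\widetilde H^*_\pi(-;N)$ for some $N$.*

*Then for any positive integers $n_0,\dots,n_m$ there is a map $f$ of $I$-diagrams with*
$$L_{\mathcal A}(f_i)\le\max\big(\{0\}\cup\{n_j:W^j(i)\not\simeq*\}\big)$$
*for all $i$, and with $\mathcal L_{\mathcal B}(\bar f)\ge n_0+\cdots+n_m$ for every collection $\mathcal B$.*

**Proof.** Using mapping cylinders, we assume that the maps are inclusions. Put $R=n_0+\cdots+n_m-1$, and let $\mathbb T=(S^1)^R$ with its product cell structure. Let $\mathbb T_j$ be its skeleton of dimension $R-(n_0+\cdots+n_{j-1})$. Thus $\mathbb T_0=\mathbb T$ and $\mathbb T_{m+1}=\emptyset$. Define
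$$\Phi(i)=(\mathbb T\times*)\ \cup\ \bigcup_j\mathbb T_j\times W^j(i)\ \subset\ \mathbb T\times W^m(i).$$
Let $f_i$ be the inclusion of $X_i=B\pi\times\mathbb T$ into $Y_i=E\pi\times_\pi\Phi(i)$.

The space $\Phi(i)$ is built from $\mathbb T\times *$ by attaching the pieces $\mathbb T_j\times W^j(i)$, for $j=m,\dots,0$, along $\mathbb T_{j+1}\times W^j(i)\cup\mathbb T_j\times*$. By (b), each attaching map is equivariantly homotopic to the projection to $\mathbb T\times *$. By (a), $Y_i$ is therefore equivalent under $X_i$ to the result of attaching pieces $\mathbb T_j\times\Sigma A$ directly to $\mathbb T\subset X_i$, independently of one another.

Each $q$-cell of $\mathbb T_j-\mathbb T_{j+1}$ contributes a cobase change of a map equivalent to $(D^q,S^{q-1})\,\square\,(\Sigma A,*)$, and this is a step. These cells occupy $n_j$ dimensions, and a contractible $W^j(i)$ contributes nothing. Attaching the pieces in parallel proves the first inequality.

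For the second, let $Y^j=\mathbb T\times(E\pi\times_\pi W^j)$, so that $X\subset Y^0\subset Y\subset Y^m$. By excision and the Künneth formula,
$$H^*(\bar Y^j,\bar X;N)\cong H^*(\mathbb T)\otimes\widetilde H^*_\pi(\bar W^j;N)$$
as $H^*(\mathbb T)$-modules. Let $x_1,\dots,x_R$ be a basis of $H^1(\mathbb T)$. By (c) there is a class $u\in H^*(\bar Y^m,\bar X;N)$ such that $x_1\cdots x_Ru$ is non-zero on $(\bar Y^0,\bar X)$. It is then non-zero on $(\bar Y,\bar X)$.

We finish with the relative cup-length argument (cf. [8]). If $R=0$, the class $u$ shows that $\bar f$ is not a homotopy equivalence. Suppose $R>0$ and $\mathcal L_{\mathcal B}(\bar f)\le R$. Pull the classes back to the space $Z$ of Lemma 2.1. Each $x_s$ acts trivially on $H^*(Z_s,Z_{s-1};N)$, since this is the cohomology of a cone relative to its base. By induction, $x_1\cdots x_su$ comes from $H^*(Z,Z_s;N)$. For $s=R$ this group is zero, a contradiction. $\square$

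We first show that Corollary 4.1, and in particular (1.1), is optimal for all weights.

**Theorem 5.2.** *Assign a non-negative integer $\ell(\sigma)$ to each cell of a finite regular CW complex $K$. If $\mathcal A\supseteq\mathcal S$, there is a map $f$ of diagrams over $K$ with $L_{\mathcal A}(f_\sigma)\le\ell(\sigma)$ for all $\sigma$ and*
$$\mathcal L_{\mathcal A}(\bar f)\ge\max_{\sigma_0<\cdots<\sigma_k}\sum_j\ell(\sigma_j).$$

**Proof.** We may assume that the maximum is positive and is attained on a chain with $\dim\sigma_j=j$. Let $S(j,q)$ be the diagram with value $S^q$ at $\sigma_j$ and $*$ elsewhere. The free complex of Corollary 4.1 shows that its homotopy colimit is $S^{q+j}$.

Consider the diagram with $S^q$ at $\sigma_j$ and $\sigma_{j-1}$, joined by the identity, and with $*$ elsewhere. It contains $S(j-1,q)$ with quotient $S(j,q)$. Its homotopy colimit is acyclic, because the incidence number of the two cells is $\pm1$. Hence the connecting morphism $S(j,q)\to S(j-1,q+1)$ induces a homology isomorphism of homotopy colimits.

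After cofibrant replacement we obtain strict maps
$$S(k,2)\to S(k-1,3)\to\cdots\to S(0,k+2).$$
Omit the terms with $\ell(\sigma_j)=0$. At each object at most one term is non-contractible, so condition (b) holds. Apply Lemma 5.1 to the collection $\mathcal S$, with $\pi$ trivial and with the integer $\ell(\sigma_j)$ assigned to the term supported at $\sigma_j$. $\square$

The corresponding result for Corollary 4.4 needs an algebraic lemma. For a covariant functor $V$ from $I$ to abelian groups, put $C_*(V)=C_*(E_I)\otimes_IV$. Each $C_p(V)$ is a direct sum of values of $V$. Let $\Lambda=\mathbb Z[t,t^{-1}]$.

**Lemma 5.3.** *Let $I$ have countably many arrows, and let $1\le d\le\operatorname{cd}I$. There is a covariant functor $V$ from $I$ to $\Lambda$-modules, with each $V(i)$ of the form $A_i\otimes\Lambda$ for an abelian group $A_i$, such that one of the following holds:*

1. $H_d(C_*(V))\ne0$;
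2. *$H_{d-1}(C_*(V))$ is not isomorphic to a $\Lambda$-submodule of $C_{d-1}(V)$.*

**Proof.** The module $\Omega=\operatorname{coker}(C_d(E_I)\to C_{d-1}(E_I))$ is countable and not projective. We have
$$H_d(C_*(V))=\operatorname{Tor}_1(\Omega,V),\qquad H_{d-1}(C_*(V))=\ker\big(\Omega\otimes_I V\to C_{d-2}(V)\big).$$
If $\Omega$ is not flat, choose $V'$ with $\operatorname{Tor}_1(\Omega,V')\ne0$ and take $V=V'\otimes\Lambda$.

Suppose that $\Omega$ is flat. By Lazard's theorem [12, 15], it is the colimit of a sequence $F_0\to F_1\to\cdots$ of finitely generated free modules. Their duals $F_j^*$ are free covariant functors, and $F_j\otimes_IV=\operatorname{Hom}(F_j^*,V)$.

Recall that an inverse sequence is *Mittag-Leffler* if the images in each term are eventually constant. The sequence $(F_j^*)$ is not Mittag-Leffler (cf. [17]). If it were, then by projectivity of the $F_j^*$ so would be $\operatorname{Hom}(F_j,N)=N\otimes_IF_j^*$ for every module $N$. This would give $\operatorname{Ext}^1(\Omega,N)=\lim^1\operatorname{Hom}(F_j,N)=0$ for all $N$.

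We will find an index $m$, covariant functors $V_j$, elements $v_j\in F_m\otimes_IV_j$ and scalars $a_j$, for $j\ge m$, such that

$(*)$ *$v_j$ maps to zero in $\Omega\otimes_I V_j$, but $a_{m+1}\cdots a_jv_j$ is non-zero in $F_j\otimes_I V_j$.*

*Case 1: $(F_j^*\otimes\mathbb F)$ is not Mittag-Leffler for some prime field $\mathbb F$.* Choose $m$ such that the images $G_j\subset F_m^*\otimes\mathbb F$ are not eventually constant. For each $j\ge m$ choose $k(j)>j$ with $G_{k(j)}\ne G_j$. Put
$$V_j=\big((F_m^*\otimes\mathbb F)/G_{k(j)}\big)\otimes\Lambda,$$
let $v_j:F_m^*\to V_j$ be the evident map, and let $a_j=t-1$. Then $(*)$ holds.

*Case 2: $(F_j^*\otimes\mathbb F)$ is Mittag-Leffler for every prime field.* The Mittag-Leffler property is closed under extensions, so $(F_j^*/aF_j^*)$ has it for every integer $a\ge1$. After renumbering, the images $G_j\subset F_0^*$ are not eventually constant. However, $G_j\otimes\mathbb Q$ is constant for $j\ge m$, say. The finitely generated quotients $G_m/G_k$ therefore have finite exponent.

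For each $j\ge m$ there is a $k(j)>j$ with $j!\,G_j\not\subset G_{k(j)}$. Otherwise $G_k/j!\,G_j$ would be the image of $F_k^*/j!\,F_k^*$ in $G_j/j!\,G_j$ for all $k>j$, and $G_k$ would be eventually constant. Put $V_j=G_m/G_{k(j)}$, let $v_j:F_m^*\to V_j$ be the projection, and let $a_j=j$. Again $(*)$ holds.

In either case, for $r\ge m$ let
$$u_r\in F_m\otimes_I\prod_jV_j=\prod_j(F_m\otimes_IV_j)$$
have $j$th coordinate $a_{r+1}\cdots a_jv_j$ for $j\ge r$, and $0$ for $j<r$. Then $u_r-a_{r+1}u_{r+1}=v_r$.

In Case 1, let $V\subset\prod V_j$ be a countable subfunctor of $\mathbb F[t,t^{-1}]$-modules that contains $\bigoplus V_j$ and is large enough that all $u_r$ lie in $F_m\otimes_IV$. Each $V(i)$ is a countable submodule of a product of free modules over a principal ideal domain. Its submodules of finite rank embed in finitely generated free modules, so $V(i)$ is free by Pontryagin's criterion. In particular it has the required form. In Case 2, put $V=(\prod V_j)\otimes\Lambda$.

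By $(*)$, in $\Omega\otimes_IV=\operatorname{colim}F_j\otimes_IV$ we have $u_m\ne0$ and $u_r=a_{r+1}u_{r+1}$. So the $u_r$ generate a non-zero $\Lambda$-submodule $D$. It satisfies $(t-1)D=D$ in Case 1, and it is a divisible group in Case 2. No direct sum of values of $V$ has a non-zero submodule with the respective property. Hence $D$ maps to zero in $C_{d-2}(V)$ and lies in $H_{d-1}(C_*(V))$, and it does not embed in $C_{d-1}(V)$. $\square$

**Theorem 5.4.** *Let $I$ be a non-empty countable category or a group, and let $0\le d\le\operatorname{cd}I$ and $n\ge1$ be integers. If $\mathcal A\supseteq\Sigma$, there is a map $f$ of $I$-diagrams with $L_{\mathcal A}(f_i)\le n$ for all $i$ and $\mathcal L_{\mathcal A}(\bar f)\ge(d+1)n$.*

**Proof.** Let $U$ be a $\pi$-diagram whose values are equivalent to spaces $\pi_+\wedge\Sigma^2A$. Let $\widehat U(i)$ be the realization of the simplicial space with $p$-simplices
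$$\bigvee_{i_0\to\cdots\to i_p\to i}U(i_0).$$
Put $W^j=\widehat U/\widehat U^{(j-1)}$ for $0\le j\le d$, where the superscript denotes the simplicial skeleton and $\widehat U^{(-1)}=*$.

Let $B_j(i)$ be the union of $\widehat U^{(j-1)}(i)$ with the $j$-simplices whose last arrow is the identity of $i$. The non-degenerate simplices outside $B_j(i)$ come in pairs: a string whose last arrow is not an identity, and the same string with an identity appended. The first is the last face of the second, and all other faces of the second end in an identity. Thus $\widehat U(i)$ is obtained from $B_j(i)$ by filling horns, and it deformation retracts equivariantly onto $B_j(i)$.

It follows that $W^j(i)$ is equivalent to a wedge of spaces $\Sigma^jU(i_0)$. Since $B_j(i)\subset\widehat U^{(j)}(i)$, the map $W^j(i)\to W^{j+1}(i)$ is null-homotopic. So (a) and (b) of Lemma 5.1 hold for the collection $\Sigma$.

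These diagrams are built from free cells, so their homotopy colimits are their colimits. Hence $\bar W^0\to\bar W^d$ is the quotient map
$$\bar U\to Q=\bar U/\bar U^{(d-1)},$$
where $\bar U$ is the Bousfield–Kan homotopy colimit with its simplicial filtration. It remains to choose $U$ so that this map satisfies (c). The theorem then follows from Lemma 5.1 with all $n_j=n$. For $d=0$, take $\pi$ trivial and $U=S^2$ constant. Assume now that $d\ge1$.

Suppose $I$ is a group $G$. Take $\pi=G$ and $U=G_+\wedge S^2$, with $I$ and $\pi$ acting on opposite sides. Then $\widetilde H^{d+2}_\pi(\bar U;N)=H^d(G;N)$, which is non-zero for some $N$. Since $\bar U^{(d-1)}$ has dimension at most $d+1$, every such class comes from $Q$.

Suppose $I$ is countable. Take $\pi=\mathbb Z$, take $V$ as in Lemma 5.3, and put $k=d+4$. Let $U=\Sigma^2K(V,k-2)$, using the simplicial abelian group model of Eilenberg–Mac Lane spaces.

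The space $K(V(i),k-2)$ is the weak product of copies of $K(A_i,k-2)$ indexed by $\pi$. Its suspension splits as a wedge of suspended smash products, indexed by the non-empty finite subsets of $\pi$. The group $\pi$ permutes these subsets freely. Choosing the splitting maps on orbit representatives and extending equivariantly shows that $U(i)$ has the required form.

By Freudenthal's theorem, $\pi^s_kU=V$ and $\pi^s_qU=0$ for all other $q\le k+d$. The stable homotopy spectral sequence of the simplicial filtration therefore has a single row in total degrees at most $k+d$, namely $C_*=C_*(V)$. Put $N=\pi^s_{k+d}Q$. The exact sequence of the pair $(\bar U,\bar U^{(d-1)})$ becomes
$$0\to H_d(C_*)\to N\xrightarrow{\ \partial\ }\pi^s_{k+d-1}\bar U^{(d-1)}\to H_{d-1}(C_*)\to0,$$
and $\pi^s_{k+d-1}\bar U^{(d-1)}$ is the module of cycles in $C_{d-1}$.

The space $Q$ is $(k+d-1)$-connected. So $N=H_{k+d}(Q)$, and there is a fundamental class $\iota\in\widetilde H^{k+d}_\pi(Q;N)$. Suppose that $\iota$ vanishes on $\bar U$. Then $\iota$ is the coboundary of a class in $\widetilde H^{k+d-1}_\pi(\bar U^{(d-1)};N)$. Evaluating this class on Hurewicz images gives, up to sign, a $\Lambda$-linear left inverse of $\partial$. Hence $H_d(C_*)=0$, and $H_{d-1}(C_*)$ embeds in $C_{d-1}$. This contradicts the choice of $V$, so (c) holds. $\square$

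Together with Corollary 4.4, this determines the optimal constant.

**Corollary 5.5.** *Let $\mathcal A\supseteq\Sigma$ be closed under wedges, for example the collection of all spaces. Let $I$ be a non-empty countable category or a group, and let $n\ge1$. Then*

1. $\sup\{\mathcal L_{\mathcal A}(\bar f):\mathcal L_{\mathcal A}(f_i)\le n\text{ for all }i\}=(\operatorname{cd}I+1)\,n$;
2. $\sup\{L_{\mathcal A}(\bar f):L_{\mathcal A}(f_i)\le n\text{ for all }i\}=(\operatorname{cd}I+1)\,n$, *provided that $\operatorname{cd}I\ge2$.*

## 6 Examples and Problems

We first show that Corollary 4.2 needs infinite wedges, and that its factor $2$ cannot be replaced by a smaller constant.

**Example 6.1.** Let $\mathcal A$ consist of the spaces equivalent to finite wedges of the spaces $\Sigma^k(S^2\vee S^3)$, $k\ge0$. This collection is closed under finite wedges and suspension, and $\mathrm{cat}_{\mathcal A}(S^3)=\mathrm{kit}_{\mathcal A}(S^3)=1$. An $\mathcal A$-step does not change the Euler characteristic, so $\mathrm{cl}_{\mathcal A}(S^3)=\mathrm{kl}_{\mathcal A}(S^3)=\infty$. Thus Problem 7.8 of [2] has a negative answer for general collections.

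If countable wedges are admitted, then $\mathrm{cl}_{\mathcal A}(S^3)=2$. The upper bound is Corollary 4.2, and $S^3$ is not the suspension of a member of $\mathcal A$.

Three questions are not settled by our results.

**Problem 6.2.** Does Corollary 5.5 hold for uncountable categories? The non-flat case of Lemma 5.3 does not use countability. So for every $I$ the optimal constant lies between $\operatorname{hd}I+1$ and $\operatorname{cd}I+1$, where $\operatorname{hd}I$ is the flat dimension of $\mathbb Z$.

**Problem 6.3.** What is the optimal bound for cone length when $\operatorname{cd}I\le1$? For countable $I$ with $\operatorname{cd}I=1$, the constant lies between $2$ and $3$. By Theorem 3.2(1a) it equals $2$ if $I$ has a contractible free complex of dimension $1$. A related question is whether Corollary 4.2 is attained when $\mathcal L_{\mathcal A}(f)\ge2$.

**Problem 6.4.** Determine the optimal bound for arbitrary weights $\ell(i)$ on an arbitrary finite category. Corollary 5.5 answers this for constant weights, and Theorem 5.2 answers it for all weights on regular complexes.
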